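\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\allowdisplaybreaks

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Proximal indirect comparison on any effect scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indirect comparisons of binary and time-to-event outcomes usually transport an odds ratio or a hazard ratio, whereas nonparametric proximal adjustment for unobserved effect modifiers has been confined to mean differences.
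We show that two proxies identify the target population risk on every smooth effect scale.
They also do so for time-varying conditional hazard ratios, with censoring that may depend on the unobserved variables.
These variables can be continuous and multivariate, and their distribution need not be identified.
For any network of trials, we give a necessary and sufficient condition on where the second proxy must be recorded.
For a link $g$ and two trials, the requirements are governed by $1/g'$.
The existing proxy assumptions suffice if and only if it is constant, one proxy in the target trial suffices if and only if it is affine, and finitely many bridge functions suffice if and only if it is at most quadratic.
In the identified cases we construct a doubly robust estimator that is $n^{1/2}$-consistent and yields asymptotically normal inference, without rate conditions on the estimated bridge functions.
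\end{abstract}

\section{Introduction}

An anchored indirect comparison contrasts two treatments that have each been randomized against a common comparator, but never against each other.
Such comparisons are routine in health technology assessment.
They assume that the effect seen in one randomized controlled trial (RCT), the source, would recur in the other, the target, among patients with the same characteristics.
This assumption depends on the scale on which the effect is measured \citep{colnet}.
Methodological guidance places it on the linear predictor scale \citep{phillippo18,phillippo20}, which for binary and time-to-event outcomes usually means a conditional odds ratio or hazard ratio.
Neither measure is collapsible, so that even purely prognostic variables can affect the comparison \citep{remiro,chandler}.
It is then all the harder to believe that every relevant variable has been measured.

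Proximal causal inference replaces an unobserved variable by a pair of proxies \citep{miao,cui}.
\citet{su} brought this idea to indirect comparison, using an adjustment proxy in both RCTs and a reweighting proxy in the source.
Their argument relies on the mean difference being linear in the conditional means of the arms.
An odds ratio instead combines three conditional risks nonlinearly.
The risks belong to three different groups of patients, and they must be evaluated at the same value of a variable that nobody has observed.
\citet{xu} reached the risk ratio scale through parametric structural models, but we know of no nonparametric result for odds ratios or hazard ratios.

In this work, we solve the problem for all smooth scales and for hazard ratios in continuous time.
The main idea is to let the outcome bridge take values in a space of generalized functions, so that its conditional mean is the point mass at the vector of latent risks.
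This bridge solves \emph{linear} moment equations, whatever the scale, and the adjoint equations are solved by divided differences of the transport map.
The nonlinear problem thereby acquires the doubly robust structure of the linear one, and $n^{1/2}$-inference follows even when the equations are ill-posed.
We also determine what each scale demands of the design.
The assumptions of \citet{su} identify the target on the additive scale only.
Risk ratios need one further conditional independence, and odds ratios and hazard ratios need, in addition, a reweighting proxy in the target RCT.

\section{Indirect comparison on a general effect scale}
\label{sec:problem}

Let $S$ label finitely many RCTs, with $S=0$ the target.
Write $A$ for the assigned treatment, $Y\in[0,1]$ for the outcome, $Y(a)$ for the potential outcomes, $X$ for the observed baseline covariates and $U$ for the unobserved ones.
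Treatment $A=1$ is absent from the target RCT, and the target parameter is
\[
\theta=E\{Y(1)\mid S=0\}.
\]
The mean outcomes of the treatments present in the target RCT are identified by randomization, so $\theta$ determines all marginal contrasts with them.
Put $I_0=1(S=0)$, $\alpha=\pr(S=0)>0$ and $\rho=\pr(S=0\mid X,U)$.

The comparison uses $J$ distinct arms.
Arm $j$ has indicator $R_j=1(S=s_j,A=a_j)$ and latent risk
\[
\mu_j=E\{Y(a_j)\mid X,U,S=s_j\}.
\]
The vector $\mu=(\mu_1,\dots,\mu_J)$ takes values in a known box $D\subset(0,1)^J$, that is, a product of nondegenerate compact intervals.
An effect scale is described by a known, infinitely differentiable transport map $\Psi:D\to[0,1]$.
The restriction of its values to $[0,1]$ is used only to construct counterexamples.

\begin{assumption}\label{asn:causal}\hfill
\begin{enumerate}[label=(\roman*)]
\item (Consistency) $Y=Y(A)$;
\item (Randomization) given $(X,S)$, the treatment $A$ is independent of $U$ and the potential outcomes, and the arms of each trial have known assignment probabilities bounded away from zero;
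\item (Positivity) $\pr(S=s_j\mid X,U)>0$ for all $j$ wherever $\rho>0$;
\item (Transportability) $E\{Y(1)\mid X,U,S=0\}=\Psi(\mu)$.
\end{enumerate}
\end{assumption}

The leading case is the \emph{two-trial problem}, where arm 1 is the control arm of the target RCT, and arms 2 and 3 are the control and active arms of the source RCT.
For a smooth link $g$ on $(0,1)$ with $g'>0$, equality of the conditional effects on the link scale is Assumption~\ref{asn:causal}(iv) with
\begin{equation}\label{eq:link}
\Psi(p)=g^{-1}\{g(p_1)-g(p_2)+g(p_3)\}.
\end{equation}
The identity link gives the problem of \citet{su}.
A longer path through a network of trials adds one difference inside the braces for each further trial.
The control risks may differ between trials, and no parametric model is imposed on $\mu$.

Under Assumption~\ref{asn:causal}, we have $\mu_j=E(Y\mid X,U,R_j=1)$ and
\begin{equation}\label{eq:latent}
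\alpha\theta=E\{\rho\Psi(\mu)\}.
\end{equation}
If $U$ were observed, this would be a standardization formula of the kind studied by \citet{wang} and \citet{boughdiri}.
Our task is to evaluate it without $U$.

\section{Bridge functions for nonlinear scales}

\subsection{Proximal identifiability}

An adjustment proxy $W$ is recorded in every trial.
A reweighting proxy $Z$ is recorded in some of them and is set to a constant in the others.
Let $\cJ$ be the set of arms $j$ whose trial records $Z$.
The observed data are $O=(S,A,X,W,Z,Y)$.

\begin{assumption}[Proxies]\label{asn:proxy}\hfill
\begin{enumerate}[label=(\roman*)]
\item $(Z,W,U)\indep A\mid(X,S)$;
\item $Z\indep(W,Y)\mid(S,A,X,U)$;
\item $W\indep S\mid(X,U)$;
\item $W\indep Y\mid(S,A,X,U)$.
\end{enumerate}
\end{assumption}

Parts (i)--(iii) are the conditions of \citet{su}, with their two exclusions for $Z$ stated jointly.
Part (iv) is additional, and Theorem~\ref{thm:design} shows that it cannot simply be dropped.
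Only $W$ has to behave in the same way across trials; $Z$ may be a different measurement in each.

Fix separable reproducing kernel Hilbert spaces $\cH$, of functions of $(w,x)$, and $\cQ$, of functions of $(z,x)$, with bounded, measurable and strictly positive definite kernels.
Let $\cF_r$ be the $L_2$-Sobolev space of order $r$ on $D$.

\begin{assumption}[Relevance]\label{asn:relevance}
For some integer $r>J/2$ and every $f\in\cF_r$:
\begin{enumerate}[label=(\roman*)]
\item there is $h\in\cH$ with $E\{h(W,X)\mid X,U\}=f(\mu)$;
\item for each $j\in\cJ$, there is $q\in\cQ$ with $E\{R_jq(Z,X)\mid X,U\}=\rho f(\mu)$.
\end{enumerate}
\end{assumption}

The additive scale uses (i) for a linear $f$ and (ii) for a constant $f$.
We require the same for smooth functions of the latent risks.
When $(X,U,W,Z)$ has finite support and positivity holds, it suffices that, for each value of $X$ and each relevant trial, the conditional distributions of each proxy across the values of $U$ be linearly independent.
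Continuous examples are given in \S\ref{sec:continuous}.
We do not assume that different values of $U$ have different risks.

All our identification results take a common form.
A \emph{bridge system} consists of separable Hilbert spaces $\bH$ and $\bQ$ and a known estimating function
\begin{equation}\label{eq:system}
L(O;h,q)=c(O)+\langle a(O),h\rangle+\langle q,b(O)-B(O)h\rangle\qquad(h\in\bH,\ q\in\bQ),
\end{equation}
where $B(O):\bH\to\bQ$ is linear, and $|c|$, $\|a\|$, $\|b\|$ and the operator norm $\|B\|$ are bounded by a constant $\kappa\ge1$.
The system is \emph{valid} at a full data distribution if there are $h_0$ and $q_0$ such that
\[
E\{L(O;h_0,q)\}=E\{L(O;h,q_0)\}=\alpha\theta\qquad\text{for all }h\in\bH,\ q\in\bQ.
\]
Denote the means of $a(O)$, $b(O)$ and $B(O)$ by $a_0$, $b_0$ and $B_0$.

\begin{lemma}\label{lem:system}
If a bridge system is valid, then the observed data equations
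\begin{equation}\label{eq:observed}
B_0h=b_0,\qquad B_0^*q=a_0
\end{equation}
have solutions.
For any solutions $h_0,q_0$ and arbitrary $h,q$,
\[
E\{L(O;h,q)\}-\alpha\theta=-\langle q-q_0,B_0(h-h_0)\rangle.
\]
In particular, $\theta$ is identifiable in any model throughout which the system is valid, and $L$ is doubly robust.
\end{lemma}

We now construct a system for an arbitrary $\Psi$.
Fix an integer $m>r+J/2$ and a point $p^\circ\in D$.
Let $\bH$ be the space of Hilbert--Schmidt operators from $\cF_m$ to $\cH$ that vanish on constants.
An element $h\in\bH$ assigns to each $(w,x)$ the linear functional
\[
h(w,x)[f]=f(p^\circ)+(hf)(w,x)\qquad(f\in\cF_m).
\]
This is a generalized function on $D$ with total mass $h(w,x)[1]=1$.
Let $\bQ=(\cQ\otimes\cF_m)^J$, so that each $q_j(z,x)$ is a function of $p\in D$ belonging to $\cF_m$.
Define
\begin{equation}\label{eq:universal}
L(O;h,q)=h(W,X)\Big[I_0\Psi+\sum_{j=1}^JR_j(Y-p_j)q_j(Z,X)\Big],
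\end{equation}
where the expression in brackets is read as a function of $p$.
Finally, define the divided differences $\Psi_j(p,p')=\int_0^1(\partial_j\Psi)\{p'+u(p-p')\}\dd u$, which satisfy
\begin{equation}\label{eq:hadamard}
\Psi(p)-\Psi(p')=\sum_{j=1}^J(p_j-p_j')\Psi_j(p,p').
\end{equation}

\begin{theorem}[Identifiability on every smooth scale]\label{thm:universal}
Suppose that every trial records $Z$ and that Assumptions~\ref{asn:causal}--\ref{asn:relevance} hold.
Then \eqref{eq:universal} is a valid bridge system, with bridge functions satisfying
\begin{equation}\label{eq:bridges}
E\{h_0(W,X)[f]\mid X,U\}=f(\mu),\qquad E\{R_jq_{0j}(Z,X)\mid X,U\}=\rho\Psi_j(\cdot,\mu).
\end{equation}
The equations
\begin{equation}\label{eq:eigen}
E\{h(W,X)[(Y-p_j)f]\mid Z,X,R_j=1\}=0\qquad(f\in\cF_m;\ j=1,\dots,J)
\end{equation}
have a solution in $\bH$, and every solution gives
\[
\theta=E\{h(W,X)[\Psi]\mid S=0\}.
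\]
Moreover, the joint distribution of $(\mu_1,\dots,\mu_J)$ in the target population is identifiable.
\end{theorem}

Lemma~\ref{lem:system} and Theorem~\ref{thm:universal} are proved in Supplementary Material \S\S\ref{pf:lemma}--\ref{pf:universal}.
The intuition is that the point mass at $\mu$ is the only generalized function of mass one that is annihilated by each factor $\mu_j-p_j$.
Every factor involves a single arm, where $Y$ can stand in for $\mu_j$.
The arms are tied together because they share the function $h$.
Equations \eqref{eq:eigen} do not involve $\Psi$, so one outcome bridge serves all scales.

\subsection{Necessary and sufficient designs}

Let $\cM_1$ be the model defined by Assumptions~\ref{asn:causal}, \ref{asn:proxy}(i)--(iii) and \ref{asn:relevance}, and let $\cM_2\subset\cM_1$ also impose Assumption~\ref{asn:proxy}(iv).
Let $\cT=\{j\notin\cJ:s_j=0\}$, which is empty if the target RCT records $Z$.
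Consider the condition that, for some smooth functions $\beta_0$ and $\beta_j$ of the coordinates $p_{\cJ}$,
\begin{equation}\label{eq:design}
\Psi(p)=\beta_0(p_{\cJ})+\sum_{j\in\cT}p_j\beta_j(p_{\cJ}).
\end{equation}
In words, $Z$ is recorded in every source trial on which $\Psi$ depends, and also in the target trial unless $\Psi$ is affine in the risks of that trial.

\begin{theorem}\label{thm:design}
Fix $\Psi$ and the set of trials that record $Z$. Then:
\begin{enumerate}
\item $\theta$ is identifiable in $\cM_2$ if and only if \eqref{eq:design} holds.
\item $\theta$ is identifiable in $\cM_1$ if and only if \eqref{eq:design} holds and $\Psi$ is affine.
\end{enumerate}
Whenever $\theta$ is identifiable, there is a bridge system that is valid throughout the model.
Whenever it is not, identifiability already fails with constant $X$ and binary $U$, $W$, $Z$ and $Y$.
\end{theorem}

For link functions, these conditions take a simple form.
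Call a bridge system \emph{finite} if $h$ and $q$ enter $L$ only through finite-dimensional vectors $h(W,X)$ and $q(Z,X)$, as they do in the usual proximal estimators.
Let $v=1/g'$ be the variance function for which $g$ is the canonical link.

\begin{theorem}[Classification of links]\label{thm:links}
Consider the two-trial problem with the map \eqref{eq:link} and with $Z$ recorded in the source RCT.
Require each property below on every box $D$ on which \eqref{eq:link} is defined.
\begin{enumerate}
\item Whether or not the target RCT records $Z$, the parameter $\theta$ is identifiable in $\cM_1$ if and only if $v$ is constant.
\item If the target RCT does not record $Z$, then $\theta$ is identifiable in $\cM_2$ if and only if $v$ is a polynomial of degree at most one.
\item If both RCTs record $Z$, then $\theta$ is always identifiable in $\cM_2$. Some finite bridge system is valid throughout $\cM_2$ if and only if $v$ is a polynomial of degree at most two.
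\end{enumerate}
\end{theorem}

The proofs are in Supplementary Material \S\S\ref{pf:design}--\ref{pf:links}, and Table~\ref{tab:links} lists the common scales.
The last class is that of the quadratic variance functions, familiar from \citet{morris}.

\begin{table}[t]
\caption{Requirements of common effect scales in the two-trial problem.}
\label{tab:links}
\centering\footnotesize
\begin{tabular}{llccc}
\toprule
Scale & $v(p)$ & Needs Assumption~\ref{asn:proxy}(iv) & Needs $Z$ in target & Finite system\\
\midrule
Risk difference & $1$ & no & no & yes\\
Risk ratio & $p$ & yes & no & yes\\
Survival ratio & $1-p$ & yes & no & yes\\
Odds ratio & $p(1-p)$ & yes & yes & yes\\
Probit & not polynomial & yes & yes & no\\
Complementary log-log & not polynomial & yes & yes & no\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Odds ratios and hazard ratios}

For the two most widely used scales, three bridge functions of each kind can replace Assumption~\ref{asn:relevance}.
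Consider the two-trial problem with $Z$ recorded in both RCTs.
For the logit link, put $o_j=\mu_j/(1-\mu_j)$ and $\mu^*=\Psi(\mu)$.
With $h_j=h_j(W,X)$ and $q_j=q_j(Z,X)$, define
\begin{align}
L={}&I_0h_1+R_1q_1\{Y(1-h_1)-(1-Y)h_2\}\nonumber\\
&+R_2q_2\{(1-Y)h_2-Yh_3\}+R_3q_3\{Yh_3-(1-Y)h_1\}.\label{eq:or}
\end{align}

\begin{proposition}[Odds ratio]\label{ppn:or}
Under Assumptions~\ref{asn:causal} and \ref{asn:proxy}, the system \eqref{eq:or} on $\cH^3\times\cQ^3$ is valid if these spaces contain functions with
\begin{align*}
\{E(h_j\mid X,U)\}_{j=1}^3&=\Big(\mu^*,\ (1-\mu^*)o_1,\ \frac{\mu^*}{o_3}\Big),\\
\{E(R_jq_j\mid X,U)\}_{j=1}^3&=\rho\Big(\frac{\mu^*}{\mu_1},\ \frac{(1-\mu^*)o_3}{\mu_2},\ \frac{1-\mu^*}{1-\mu_3}\Big).
\end{align*}
\end{proposition}

Next, let the outcome be an event time $T>0$ with censoring time $C$.
On $[0,\tau]$ we observe $N(t)=1(T\le t,T\le C)$ and $G(t)=1(T\ge t,C\ge t)$, and the target is $\theta=\pr\{T(1)\le\tau\mid S=0\}$.

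\begin{assumption}\label{asn:survival}
Assumptions~\ref{asn:causal}(i)--(iii), \ref{asn:proxy}(i) and \ref{asn:proxy}(iii) hold with outcome $T$, and:
\begin{enumerate}[label=(\roman*)]
\item $W$, $T$ and $(Z,C)$ are mutually independent given $(S,A,X,U)$;
\item on $[0,\tau]$, $T$ has a bounded hazard $\lambda_j(t)$ given $(X,U,R_j=1)$, and $\lambda_2$ is bounded away from zero;
\item on $[0,\tau]$, $T(1)$ has hazard $\lambda^*=\lambda_1\lambda_3/\lambda_2$ given $(X,U,S=0)$.
\end{enumerate}
\end{assumption}

The transported hazard ratio $\lambda_3/\lambda_2$ may vary with $(t,X,U)$.
Censoring may depend on $U$, and hence may be informative given the observed variables.
Put $F(t)=\exp\{-\int_0^t\lambda^*(u)\dd u\}$.
Let $\cH$ and $\cQ$ now consist of functions that also have a time argument, and write $H(t)=\int_0^th_1(u,W,X)\dd u$.
Define
\begin{align}
L={}&I_0H(\tau)+R_1\int_0^\tau q_1(h_2\dd N-h_1G\dd t)+R_2\int_0^\tau q_2(h_3G\dd t-h_2\dd N)\nonumber\\
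&+R_3\int_0^\tau q_3\{(1-H)\dd N-h_3G\dd t\}.\label{eq:hr}
\end{align}

\begin{theorem}[Hazard ratio]\label{thm:hr}
Under Assumption~\ref{asn:survival}, the system \eqref{eq:hr} on $\cH^3\times\cQ^3$ is valid if these spaces contain functions such that, for $t\in[0,\tau]$,
\begin{align*}
[E\{h_j(t,W,X)\mid X,U\}]_{j=1}^3&=F(t)\Big(\lambda^*(t),\ \frac{\lambda_3(t)}{\lambda_2(t)},\ \lambda_3(t)\Big),\\
[E\{R_jG(t)q_j(t,Z,X)\mid X,U\}]_{j=1}^3&=\rho\frac{F(\tau)}{F(t)}\Big(1,\ \frac{\lambda_1(t)}{\lambda_2(t)},\ \frac{\lambda_1(t)}{\lambda_2(t)}\Big).
\end{align*}
\end{theorem}

Both results are proved in Supplementary Material \S\ref{pf:orhr}.
There we also show that hazard ratios, like odds ratios, need $Z$ in the target RCT.
No hazard, frailty distribution or censoring distribution has to be estimated in order to use \eqref{eq:hr}.

\subsection{Connections to other proximal and latent variable approaches}

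Assumption~\ref{asn:proxy} makes $Z$, $W$ and $Y$ three conditionally independent measurements of $U$ within an arm.
This is the structure used by \citet{hu}, \citet{allman}, \citet{kuroki} and \citet{deaner} to recover a latent distribution.
\citet{guo} build estimating equations and influence functions on such a recovery, mostly for latent variables with finite support.
That approach requires the third measurement to separate the values of $U$.
Three binary outcomes with continuous risk functions cannot separate the points of an open subset of $\R^4$, and even for binary $U$ the recovery is unstable when the risks are close.
Equation \eqref{eq:eigen} can be read as a weak form of the eigenvalue equation in that literature.
It is linear, and it needs neither distinct eigenvalues nor a matching of latent labels between trials.

For monomials $f$ and finitely many latent classes, \eqref{eq:eigen} is related to the moment recursion of \citet{mazaheri}.
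The bridge $h_0$ resembles a deconvolution kernel \citep{stefanski}, except that the error law is unknown.
The correspondence between finite linear systems and rational functions, which we use for Theorem~\ref{thm:links}, is classical; see \citet{mossel} for a probabilistic version.
\citet{ying} use proxies to remove confounding from marginal survival curves.
Their target is linear in a single latent survival function, while the target in Theorem~\ref{thm:hr} is a nonlinear functional of three latent hazards.

\section{Asymptotic theory for estimation of the target risk}

Let $O_1,\dots,O_n$ be an independent and identically distributed sample from the pooled trials.
Write $P_n$ for the sample mean, $a_n,b_n,B_n$ for the sample means of the coefficients in \eqref{eq:system}, and $\hat\alpha=P_nI_0$.
Choose $\delta_n\to0$ with $1\le n\delta_n\to\infty$, for example $\delta_n=(1+\log n)/n$.
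We estimate the bridge functions by
\begin{equation}\label{eq:ridge}
\hat h=\arg\min_{h\in\bH}\big(\|b_n-B_nh\|^2+n^{-1}\|h\|^2\big),\qquad
\hat q=\arg\min_{q\in\bQ}\big(\|a_n-B_n^*q\|^2+\delta_n\|q\|^2\big).
\end{equation}
These are kernel moment estimators of the type used by \citet{mastouri}.
Set
\[
\hat\theta=\hat\alpha^{-1}P_nL(O;\hat h,\hat q),\qquad
\hat\sigma^2=\hat\alpha^{-2}P_n\{L(O;\hat h,\hat q)-I_0\hat\theta\}^2,
\]
with arbitrary finite values if $\hat\alpha=0$.
Let $\tilde\theta$ and $\tilde\sigma$ be the split-sample versions, in which $\hat h$ is computed from the first $n_1=\lfloor n/2\rfloor$ observations and everything else from the remaining $n_2=n-n_1$.
From here on, $h_0$ and $q_0$ are the minimum norm solutions of \eqref{eq:observed}, and
\[
\phi_h=\alpha^{-1}\{L(O;h,q_0)-I_0\theta\}.
\]

\begin{theorem}\label{thm:asymptotics}
Suppose that the bridge system is valid. Then:
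\begin{enumerate}
\item For every $n$,
\[
E(\hat\alpha|\hat\theta-\theta|)\le11\kappa^2(1+\|h_0\|)(1+\|q_0\|)n^{-1/2}.
\]
\item If $B_0h=b_0$ has only one solution, then $\hat\theta-\theta=P_n\phi_{h_0}+o_P(n^{-1/2})$ and $\hat\sigma^2\to E\phi_{h_0}^2$ in probability.
\item If $E\phi_h^2>0$ for every solution of $B_0h=b_0$, unique or not, then $n_2^{1/2}(\tilde\theta-\theta)/\tilde\sigma$ converges in distribution to a standard normal variable.
\end{enumerate}
\end{theorem}

The proof is in Supplementary Material \S\ref{pf:asymptotics}.
Combined with Theorem~\ref{thm:design}, it gives a dichotomy: in $\cM_1$ and in $\cM_2$, the target is either not identifiable or estimable at rate $n^{-1/2}$.
The bound in part 1 depends on the distribution only through the norms of the bridge functions.
It remains valid as latent risks merge, and when there is no unobserved heterogeneity at all.

The two penalties in \eqref{eq:ridge} differ on purpose.
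The small one keeps the residual of $\hat h$ of order $n^{-1/2}$, and the large one makes $\hat q$ consistent.
The product of the two errors is then negligible, however slowly $\hat q$ converges.
By comparison, \citet{su} assume a bijective conditional expectation operator, which rules out compact operators in infinite dimensions, together with a product rate for the bridge estimators.
\citet{bennett} allow ill-posedness under source conditions.
We require instead that both bridge functions lie in the chosen kernel spaces, and part 1 is in the spirit of the bounds that \citet{kallus} obtain from such an assumption.
Parts 2 and 3 are pointwise statements.
\citet{graham} explain why Wald intervals should not be expected to be locally uniform when bridge functions are not unique.

\section{Examples}

\subsection{Continuous effect modifiers}
\label{sec:continuous}

Assumption~\ref{asn:relevance} holds for a nonparametric class of continuous proxies with unknown measurement laws.

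\begin{proposition}\label{ppn:continuous}
Let $(U,X)$ have compact support in $\R^d\times\R^{d'}$, and let $\cH$ and $\cQ$ be the Sobolev space of order $\ell>(d+d')/2$ on $\R^{d+d'}$.
Suppose that, for some $\nu\ge0$ and an integer $k\ge\ell+\nu$:
\begin{enumerate}[label=(\roman*)]
\item $W=\gamma(U)+\varepsilon$, and $Z=\gamma_s(U)+\varepsilon_s$ in each trial $s$ that records $Z$, where $\gamma$ and $\gamma_s$ are $C^k$ diffeomorphisms of $\R^d$;
\item the errors are independent of $(S,A,X,U)$, and the moduli of their characteristic functions are bounded below by a positive multiple of $(1+\|\omega\|)^{-\nu}$;
\item $\mu$ and the ratios $\rho/\pr(R_j=1\mid X,U)$ are restrictions of $C^k$ functions on $\R^{d+d'}$.
\end{enumerate}
Then Assumption~\ref{asn:relevance} holds for every integer $r>k+J/2$.
\end{proposition}

Laplace and gamma errors are covered, the dimension $d$ is arbitrary, and the estimator uses neither the maps $\gamma,\gamma_s$ nor the error laws.
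The proof also supplies the six bridge functions of Theorem~\ref{thm:hr} when $\ell>(1+d+d')/2$, $C\indep Z\mid(S,A,X,U)$, and the hazards and the ratios $\rho/\pr\{R_jG(t)=1\mid X,U\}$ are restrictions of $C^k$ functions of $(t,U,X)$.

Normal errors do not satisfy (ii).
The next result shows that this exclusion is unavoidable, so that Assumption~\ref{asn:relevance} cannot be weakened to completeness of the proxies.
It parallels the logarithmic rates in normal deconvolution \citep{fan}.

\begin{proposition}\label{ppn:normal}
Let $X$ be constant, $Y$ binary, and $U$ uniform on $[0,1]$ and independent of $(S,A)$.
Let $W-U$ and $Z-U$ be standard normal, independent of each other and of $(S,A,U,Y)$.
If $\Psi$ is not affine, then the minimax absolute error for $\theta$, over risk functions whose first $k$ derivatives are bounded by one, is at least a positive multiple of $(\log n)^{-4k-3}$ for all large $n$.
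\end{proposition}

For affine $\Psi$, the same model is handled at rate $n^{-1/2}$ by the arm means.
The proofs are in Supplementary Material \S\ref{pf:examples}.

\subsection{A numerical example}

We illustrate the failure of identification when the target RCT does not record $Z$.
Let $U$ be binary, and let the source risks be $\mu_2=1/2$ and $\mu_3=1/5$ in both classes, so that the odds ratio is $1/4$.
Table~\ref{tab:example} gives two target populations.
In the control arm, both have $\pr(W=1)=\pr(Y=1)=0.5$ and $\pr(W=Y=1)=0.29$.
The construction in Supplementary Material \S\ref{pf:design} makes the source data identical as well.
On the risk ratio scale, the two populations give the same answer.
On the odds ratio scale, they disagree about whether treatment $1$ is better than a competitor with risk $0.3$.

\begin{table}[ht]
\caption{Two observationally equivalent target populations. Pairs refer to the latent classes.}
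\label{tab:example}
\centering\footnotesize
\begin{tabular}{ccccc}
\toprule
Class probabilities & $\pr(W=1\mid U)$ & $\mu_1$ & $\theta$, risk ratio & $\theta$, odds ratio\\
\midrule
$(1/2,1/2)$ & $(0.6,0.4)$ & $(9/10,1/10)$ & $0.200$ & $0.360$\\
$(1/4,3/4)$ & $(0.8,0.4)$ & $(9/10,11/30)$ & $0.200$ & $0.268$\\
\bottomrule
\end{tabular}
\end{table}

With finitely many classes, one can restore identifiability by assuming that the source risks separate them.
This does not restore uniform consistency, since arbitrarily small perturbations of the two distributions satisfy that assumption.

\section{Discussion}

The choice of effect scale has consequences for data collection.
An analyst who intends to transport an odds ratio or a hazard ratio should obtain two proxies from the target RCT as well as from the source.
The adjustment proxy must also be unrelated to the outcome given $(X,U)$ within each arm, which excludes some variables that are admissible on the additive scale.
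In return, a single fit of \eqref{eq:eigen} gives the outcome bridge for every smooth scale, and the sensitivity of a conclusion to the scale can be examined directly.

Several questions remain.
We do not claim semiparametric efficiency, because the reweighting bridge is in general not unique and its minimum norm version need not minimize the variance.
Our results concern the exact minimizers in \eqref{eq:ridge}; we have not studied their finite-sample behaviour or the discretization of $\cF_m$ needed for links outside the quadratic class.
Finally, a network with loops offers several transport maps for the same treatment.
Theorem~\ref{thm:universal} identifies the mean squared difference between any two of them, which could be the basis of a consistency test at the level of the unobserved effect modifiers.

\newpage
\begin{center}
{\large Supplementary material for ``Proximal indirect comparison on any effect scale''}
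\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Proofs}

We write $\bar h=E\{h(W,X)\mid X,U\}$ and $\bar q_j=E\{R_jq_j(Z,X)\mid X,U\}$, for functions with values in $\R$ or in a Hilbert space.

\subsection{Proof of Lemma~\ref{lem:system}}
\label{pf:lemma}

The mean of $L(O;h,q)$ is free of $q$ if and only if $B_0h=b_0$, and it is free of $h$ if and only if $B_0^*q=a_0$.
Hence the pair $(h_0,q_0)$ in the definition of validity solves \eqref{eq:observed}.
If $h_0'$ is another solution, then $EL(O;h_0',q)=EL(O;h_0',q_0)=\alpha\theta$ for all $q$.
The same holds for other solutions of the second equation.
The lemma follows by taking expectations in
\[
L(O;h,q)-L(O;h_0,q)-L(O;h,q_0)+L(O;h_0,q_0)=-\langle q-q_0,B(O)(h-h_0)\rangle.
\]

\subsection{Proof of Theorem~\ref{thm:universal}}
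\label{pf:universal}

\emph{Boundedness.}
If the kernels are bounded by $\kappa_0^2$, then
\[
|(hf)(w,x)|\le\kappa_0\|h\|\|f\|_{\cF_m},\qquad\|q_j(z,x)\|_{\cF_m}\le\kappa_0\|q_j\|.
\]
Multiplication by $p_j$ and evaluation at $p^\circ$ are bounded on $\cF_m$.
Thus \eqref{eq:universal} is a sum of constant, linear and bilinear terms that are bounded uniformly in $O$, and it has the form \eqref{eq:system}.

\emph{Existence of bridge functions satisfying \eqref{eq:bridges}.}
The map $h\mapsto\bar h$ is bounded from $\cH$ to $L_2$.
For $f\in\cF_r$, let $\Gamma f$ be the unique solution in Assumption~\ref{asn:relevance}(i) that is orthogonal to the null space of this map.
Then $\Gamma$ is linear.
Its graph is closed, because convergence in $\cF_r$ implies uniform convergence.
Hence $\Gamma:\cF_r\to\cH$ is bounded.
In the same way, Assumption~\ref{asn:relevance}(ii) gives bounded linear solution maps $\Gamma_j:\cF_r\to\cQ$.

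Let $(e_k)$ be an orthonormal basis of $\cF_m$.
For a multi-index $i$ with $|i|\le r$, the sum $\sum_k\{\partial^ie_k(p)\}^2$ is the squared norm of the functional $f\mapsto\partial^if(p)$ on $\cF_m$.
It is bounded in $p$ by the Sobolev embedding theorem, since $m>r+J/2$.
Integration over $D$ gives $\sum_k\|e_k\|_{\cF_r}^2<\infty$ and, taking $i=0$, we also have $\sum_ke_k(p^\circ)^2<\infty$.
Therefore $h_0f=\Gamma\{f-f(p^\circ)\}$ defines an element of $\bH$, and $\bar h_0[f]=f(\mu)$.

Next, expand $\Psi_j(\cdot,p')=\sum_kf_{jk}(p')e_k$.
As $\Psi_j$ is smooth on $D\times D$, Parseval's identity gives
\[
\sum_k\|f_{jk}\|_{\cF_r}^2=\sum_{|i|\le r}\int_D\|\partial^i_{p'}\Psi_j(\cdot,p')\|_{\cF_m}^2\dd p'<\infty.
\]
So $q_{0j}=\sum_k(\Gamma_jf_{jk})\otimes e_k$ belongs to $\cQ\otimes\cF_m$, and $\bar q_{0j}=\rho\sum_kf_{jk}(\mu)e_k=\rho\Psi_j(\cdot,\mu)$.

\emph{Validity.}
Assumptions~\ref{asn:proxy}(i) and (iii) give $W\indep(S,A)\mid(X,U)$.
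Adding (iv) and then (ii) gives $W\indep(S,A,Y,Z)\mid(X,U)$.
Also, (ii) implies $E\{R_jYq_j(Z,X)\mid X,U\}=\mu_j\bar q_j$.
Consequently,
\begin{align}
E\{L(O;h,q)\mid X,U\}&=\bar h\Big[\rho\Psi+\sum_j(\mu_j-p_j)\bar q_j\Big]\nonumber\\
&=\rho\Psi(\mu)+\bar h\Big[\sum_j(\mu_j-p_j)\{\bar q_j-\rho\Psi_j(\cdot,\mu)\}\Big],\label{eq:key}
\end{align}
where the second line uses \eqref{eq:hadamard} with $p'=\mu$, and $\bar h[1]=1$.
The last bracket is the zero function when $q=q_0$.
For every $q$ it vanishes at $p=\mu$, so $\bar h_0$ maps it to zero.
By \eqref{eq:latent}, the system is valid.

Conditioning also on $Z$ and $R_j=1$ gives
\[
E\{h_0(W,X)[(Y-p_j)f]\mid Z,X,U,R_j=1\}=\bar h_0[(\mu_j-p_j)f]=0,
\]
so $h_0$ solves \eqref{eq:eigen}.
If $h$ is any solution, expanding $q_{0j}$ in the basis $(e_k)$ shows that the sum in \eqref{eq:universal} contributes zero to $EL(O;h,q_0)$.
Hence $E\{I_0h(W,X)[\Psi]\}=E\{\rho\Psi(\mu)\}$.
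This equality holds with any smooth function in place of $\Psi$, and the means of smooth functions determine the distribution of $\mu$ given $S=0$.

\subsection{Proof of Theorem~\ref{thm:design}}
\label{pf:design}

\emph{Sufficiency.}
For $j\in\cT$, put $\tilde Y_j=R_jY/\pr(A=a_j\mid X,S=0)$, so that $E(\tilde Y_j\mid X,U)=\rho\mu_j$.
Suppose that \eqref{eq:design} holds.
Build $\bH$ and $\bQ$ from the functions in $\cF_m$ that depend only on $p_{\cJ}$, with one component $q_j$ for each $j\in\cJ$, and set
\[
L=h(W,X)\Big[I_0\beta_0+\sum_{j\in\cT}\tilde Y_j\beta_j+\sum_{j\in\cJ}R_j(Y-p_j)q_j(Z,X)\Big].
\]
Given $(X,U)$, the first two terms in the bracket have mean $\rho\Psi(p_{\cJ},\mu_{\cJ^c})$.
Apply \eqref{eq:hadamard} to the points $(p_{\cJ},\mu_{\cJ^c})$ and $\mu$.
In $\cM_2$, this yields \eqref{eq:key} with the sum restricted to $\cJ$ and with $\Psi_j\{(p_{\cJ},\mu_{\cJ^c}),\mu\}$ as divided differences.
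These are smooth in $(p_{\cJ},\mu)$, so the construction in \S\ref{pf:universal} shows validity.

If in addition $\Psi$ is affine, then $\Psi(p)=c_0+\sum_{j\in\cJ\cup\cT}c_jp_j$.
Following \citet{su}, take real-valued bridge functions and
\[
L=c_0I_0+\sum_{j\in\cT}c_j\tilde Y_j+\sum_{j\in\cJ}c_j\{I_0h_j+R_jq_j(Y-h_j)\}.
\]
In $\cM_1$, the term in braces has conditional mean $\rho\mu_j+(\bar q_j-\rho)(\mu_j-\bar h_j)$.
Assumption~\ref{asn:relevance} provides functions with $\bar h_j=\mu_j$ and $\bar q_j=\rho$, so the system is valid.

\emph{A family of distributions.}
Let $X$ be constant and $U\in\{1,2\}$, with $\pr(U=1\mid S=s)=\pi_s\in(0,1)$, and randomize $A$ within each trial.
Given $(S,A,U)$, let $W$, $Z$ and $Y$ be independent and binary.
The success probability is $U/3$ for $W$, and for $Z$ where it is recorded.
The vector of risks is $p$ in class 1 and $p'$ in class 2, where $p$ and $p'$ are interior points of $D$.
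In any arms other than the $J$ listed ones, set $Y=0$.

Assumption~\ref{asn:proxy} holds.
So does Assumption~\ref{asn:relevance}, because each proxy has different success probabilities in the two classes and the kernels are strictly positive definite.
To satisfy Assumption~\ref{asn:causal}, draw the potential outcomes independently given $(S,U,Z,W)$ from the laws of the corresponding arms, and give $Y(1)$ mean $\Psi(\mu)$ in the target trial.
The same completion is used for the modified distributions below.

\emph{Necessity in $\cM_2$.}
Take $p_{\cJ}=p'_{\cJ}$.
For small $\epsilon>0$, define $w_\epsilon$ by $1/3=(1-\epsilon)w_\epsilon+2\epsilon/3$.
We can generate $W$ in class 1 by first tossing an independent coin with success probability $\epsilon$, and then using probability $2/3$ after a success and $w_\epsilon$ after a failure.
Define a new latent variable $U'$ by moving the members of class 1 with a successful toss to class 2.
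The observed distribution is unchanged.

Given $U'$, the proxy $W$ is independent of $(S,A,Z,Y)$.
In a trial that records $Z$, the outcome is independent of $(Z,W,U')$ within each arm, since $p_{\cJ}=p'_{\cJ}$.
Thus Assumption~\ref{asn:proxy} holds for $U'$.
Both proxies still distinguish the classes, so the new distribution lies in $\cM_2$.
Its risks are $p$ in class 1 and
\[
p'_j(\epsilon)=p'_j+\frac{\epsilon\omega_{s_j}}{1+\epsilon\omega_{s_j}}(p_j-p'_j),\qquad\omega_s=\frac{\pi_s}{1-\pi_s},
\]
in class 2.
Its target parameter is
\[
\theta_\epsilon=(1-\epsilon)\pi_0\Psi(p)+(1-\pi_0+\epsilon\pi_0)\Psi\{p'(\epsilon)\}.
\]
If $\theta$ is identifiable, the derivative at $\epsilon=0$ vanishes, that is,
\begin{equation}\label{eq:derivative}
\omega_0\{\Psi(p')-\Psi(p)\}+\sum_j\omega_{s_j}\partial_j\Psi(p')(p_j-p'_j)=0.
\end{equation}
This holds for all positive $\omega_s$.
Letting $\omega_s\to0$ for $s\ne0$, we find
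\[
\Psi(p)=\Psi(p')+\sum_{j\in\cT}\partial_j\Psi(p')(p_j-p'_j)\qquad\text{whenever }p_{\cJ}=p'_{\cJ}.
\]
Fixing the coordinates of $p'$ outside $\cJ$ gives \eqref{eq:design} in the interior of $D$, and on $D$ by continuity.

\emph{Necessity in $\cM_1$.}
Condition \eqref{eq:design} is necessary because $\cM_2\subset\cM_1$.
Now let $p$ and $p'$ be arbitrary interior points.
In each arm, let $K_u$ be the joint law of $(W,Y)$ in class $u$.
For small $\epsilon$, the measure $K_1'=(K_1-\epsilon K_2)/(1-\epsilon)$ is a probability distribution.
Generate $(W,Y)$ in class 1 from $K_2$ after a successful toss and from $K_1'$ otherwise, and define $U'$ as before.

Given $(S,A,U')$, the pair $(W,Y)$ is independent of $Z$, and the law of $W$ depends only on $U'$.
The new distribution therefore lies in $\cM_1$ and has the same observed distribution.
Its target parameter is
\[
\theta_\epsilon=(1-\epsilon)\pi_0\Psi\Big(\frac{p-\epsilon p'}{1-\epsilon}\Big)+(1-\pi_0+\epsilon\pi_0)\Psi(p').
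\]
The derivative at zero is $\pi_0\{\Psi(p')-\Psi(p)-\nabla\Psi(p)^{\top}(p'-p)\}$.
It vanishes for all $p$ and $p'$ only if $\Psi$ is affine.

\subsection{Proof of Theorem~\ref{thm:links}}
\label{pf:links}

Every point of $(0,1)$ is interior to an interval $I$ such that \eqref{eq:link} is defined on $I^3$.
On this box,
\begin{equation}\label{eq:generator}
\Psi(p_1,p_2,p_2)=p_1,\qquad(\partial_3\Psi)(p_1,p_2,p_2)=v(p_1)/v(p_2).
\end{equation}
On any box, $\Psi(p)$ is the value at time $t=g(p_3)-g(p_2)$ of the solution of $\dot y=v(y)$ with $y(0)=p_1$.

\emph{Parts 1 and 2.}
By \eqref{eq:generator}, an affine $\Psi$ forces $v'=0$, and a $\Psi$ that is affine in $p_1$ forces $v''=0$.
Conversely, if $v$ is constant, then $\Psi(p)=p_1-p_2+p_3$.
If $v$ is affine, the differential equation is linear, so $\Psi$ is affine in $p_1$.
Theorem~\ref{thm:design} now gives both parts, as well as the identifiability claim in part 3.

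\emph{Part 3, necessity.}
Suppose that a finite system is valid throughout $\cM_2$ for $D=I^3$.
Take $X,U,W,Z$ constant, $Y$ binary and $\mu=p$, and hold the distribution of $(S,A)$ fixed.
Then
\[
EL=c(p)+a(p)^{\top}h+q^{\top}\{b(p)-B(p)h\},
\]
where $h$ and $q$ now range over finite-dimensional spaces and the coefficients are affine in $p$.
By Lemma~\ref{lem:system}, the equation $B(p)h=b(p)$ is solvable, and each solution satisfies $\alpha\Psi(p)=c(p)+a(p)^{\top}h$.
Choose a minor of $B(p)$ of largest order among those that are not identically zero.
Where this minor is nonzero, Cramer's rule gives a solution that is rational in $p$; if $B$ vanishes identically, take $h=0$.
Thus $M\Psi$ is a polynomial on $D$ for some nonzero polynomial $M$.

For a dense set of interior pairs $(p_2,p_3)$, both $\Psi(\cdot,p_2,p_3)$ and $\Psi(\cdot,p_3,p_2)$ are therefore rational.
Their composition is the identity near $p_1=p_2$.
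Degrees of rational functions multiply under composition, so each is a ratio of affine functions.
The Schwarzian derivative of such a function is zero:
\[
\frac{\partial_1^3\Psi}{\partial_1\Psi}-\frac32\Big(\frac{\partial_1^2\Psi}{\partial_1\Psi}\Big)^2=0.
\]
Since $\partial_1\Psi>0$, this extends to all of $D$ by continuity.
Differentiating in $p_3$ at $p_3=p_2$ and using \eqref{eq:generator} gives $v'''(p_1)=0$.

\emph{Part 3, sufficiency.}
Let $v(y)=v_0+v_1y+v_2y^2$, and put
\[
\Lambda=\begin{pmatrix}v_1/2&v_0\\-v_2&-v_1/2\end{pmatrix},\qquad
\tilde v=v_0+v_1(p_2+p_3)/2+v_2p_2p_3.
\]
If $\dot y=v(y)$, differentiation shows that
\[
e^{t\Lambda}\binom{y(0)}{1}=\exp\Big[-\int_0^t\{v_2y(u)+v_1/2\}\dd u\Big]\binom{y(t)}{1}.
\]
Take $t=g(p_3)-g(p_2)$.
By the Cayley--Hamilton theorem, $e^{t\Lambda}=c_0\mathrm{Id}+c_1\Lambda$ for some $(c_0,c_1)\ne0$.
The solution started at $p_2$ ends at $p_3$, which gives $c_0(p_3-p_2)=c_1\tilde v$.
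The vector $(\tilde v,p_3-p_2)$ is nonzero because $v>0$, so $(c_0,c_1)$ is a nonzero multiple of it.
Starting the solution at $p_1$ instead, we obtain
\[
\Psi(p)=\frac{P(p)}{M(p)}=\frac{\tilde vp_1+(p_3-p_2)(v_0+v_1p_1/2)}{\tilde v-(p_3-p_2)(v_1/2+v_2p_1)},
\]
where $M$ has no zero on $D$, and $P$ and $M$ have degree at most three.

Let $\mathcal G_k$ be the finite-dimensional space of functions $P'/M$, where $P'$ is a polynomial of degree at most $k$.
Use \eqref{eq:universal} with $h(w,x)$ acting on $\mathcal G_3$ and with $q_j(z,x)\in\mathcal G_2$.
This is a finite system, and it is well defined because $\mathcal G_3$ contains $1$, $\Psi$ and $(Y-p_j)\mathcal G_2$.
Apply \eqref{eq:hadamard} to the polynomial $P(\cdot)-\Psi(p')M(\cdot)$, which vanishes at $p'$, and divide by $M(p)$.
The result is a decomposition of the form \eqref{eq:hadamard} for $\Psi$, in which $\Psi_j(\cdot,p')\in\mathcal G_2$ has coefficients that are smooth in $p'$.
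With these divided differences, the proof in \S\ref{pf:universal} shows validity.

\subsection{Proofs of Proposition~\ref{ppn:or} and Theorem~\ref{thm:hr}}
\label{pf:orhr}

Both estimating functions have the form \eqref{eq:system}, since the kernels are bounded, $\tau$ is finite and $N$ has at most one jump.

\emph{Odds ratio.}
Given $(X,U)$, the mean of \eqref{eq:or} is
\begin{align*}
\rho\bar h_1&+\bar q_1\{\mu_1(1-\bar h_1)-(1-\mu_1)\bar h_2\}\\
&+\bar q_2\{(1-\mu_2)\bar h_2-\mu_2\bar h_3\}+\bar q_3\{\mu_3\bar h_3-(1-\mu_3)\bar h_1\}.
\end{align*}
Transportability states that $\mu^*o_2=(1-\mu^*)o_1o_3$.
At the stated $\bar h$, all three braces vanish, leaving $\rho\mu^*$.
At the stated $\bar q$, the coefficients of $\bar h_1$, $\bar h_2$ and $\bar h_3$ are $\rho$ times
\[
1-\mu^*-(1-\mu^*),\qquad-\frac{\mu^*}{o_1}+\frac{(1-\mu^*)o_3}{o_2},\qquad-(1-\mu^*)o_3+(1-\mu^*)o_3.
\]
All are zero, leaving $\bar q_1\mu_1=\rho\mu^*$.
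Validity follows from \eqref{eq:latent}.

\emph{Hazard ratio.}
Now let $\bar q_j(t)=E\{R_jG(t)q_j(t,Z,X)\mid X,U\}$.
By Assumption~\ref{asn:survival}(i), $T$ has hazard $\lambda_j$ given $(X,U,Z,W,C,R_j=1)$.
We may therefore replace $\dd N$ by $G\lambda_j\dd t$ in arm $j$ without changing the conditional mean of \eqref{eq:hr}.
Moreover, $W\indep(S,A,Z,T,C)\mid(X,U)$.
With $\bar H(t)=\int_0^t\bar h_1(u)\dd u$, the conditional mean is thus
\[
\rho\bar H(\tau)+\int_0^\tau\big[\bar q_1(\bar h_2\lambda_1-\bar h_1)+\bar q_2(\bar h_3-\bar h_2\lambda_2)+\bar q_3\{(1-\bar H)\lambda_3-\bar h_3\}\big]\dd t.
\]
At the stated $\bar h$, we have $1-\bar H=F$ and the integrand vanishes, leaving $\rho\{1-F(\tau)\}$.
At the stated $\bar q$, the terms in $\bar h_2$ and $\bar h_3$ cancel, and $\bar q_3\lambda_3=\bar q_1\lambda^*$ is almost everywhere the derivative of $\bar q_1$.
The integrand is then the derivative of $(1-\bar H)\bar q_1$, and the conditional mean equals
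\[
\rho\bar H(\tau)+\rho\{1-\bar H(\tau)\}-\rho F(\tau)=\rho\{1-F(\tau)\}.
\]
Since $\alpha\theta=E[\rho\{1-F(\tau)\}]$, the system is valid.

To see that $Z$ is needed in the target RCT, use the $\cM_2$ construction of \S\ref{pf:design} with uncensored exponential event times.
Take $\lambda_2=1$, $\lambda_3=2$ and $\lambda_1=U$.
Relabelling preserves the observed distribution, the conditional independences and the source hazards, and the new target control hazard is smooth and bounded.
In either distribution, $1-\theta$ is the target mean of the squared latent control survival probability at $\tau$.
For this quadratic map, the left side of \eqref{eq:derivative} equals $-\omega_0(e^{-\tau}-e^{-2\tau})^2\ne0$, so the two values of $\theta$ differ for small $\epsilon$.

\subsection{Proof of Theorem~\ref{thm:asymptotics}}
\label{pf:asymptotics}

Put $\Delta h=\hat h-h_0$, $\Delta q=\hat q-q_0$, $K_h=1+\|h_0\|$ and $K_q=1+\|q_0\|$.
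Define
\[
\xi(O)=a(O)-B(O)^*q_0,\qquad\xi_n=P_n\xi,\qquad\zeta_n=b_n-B_nh_0.
\]
By \eqref{eq:observed}, $\xi_n$ and $\zeta_n$ are means of independent centred variables, so that
\[
E\|\xi_n\|^2\le\kappa^2K_q^2/n,\qquad E\|\zeta_n\|^2\le\kappa^2K_h^2/n.
\]
Comparing the criteria in \eqref{eq:ridge} at their minimizers and at $h_0$ and $q_0$ gives
\begin{align}
\|\hat h\|&\le\|h_0\|+n^{1/2}\|\zeta_n\|,&\|b_n-B_n\hat h\|&\le\|\zeta_n\|+n^{-1/2}\|h_0\|,\label{eq:hbound}\\
\|\hat q\|&\le\|q_0\|+\delta_n^{-1/2}\|\xi_n\|,&\|a_n-B_n^*\hat q\|&\le\|\xi_n\|+\delta_n^{1/2}\|q_0\|.\label{eq:qbound}
\end{align}
Directly from \eqref{eq:system},
\begin{equation}\label{eq:pointwise}
L(O;\hat h,\hat q)-L(O;h_0,q_0)=\langle\xi(O),\Delta h\rangle+\langle\Delta q,b(O)-B(O)\hat h\rangle.
\end{equation}
When $\hat\alpha>0$, it follows that
\begin{equation}\label{eq:expansion}
\hat\alpha(\hat\theta-\theta)=\alpha P_n\phi_{h_0}+\langle\xi_n,\Delta h\rangle+\langle\Delta q,b_n-B_n\hat h\rangle.
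\end{equation}

\emph{Part 1.}
The variable $\alpha\phi_{h_0}$ is centred and bounded by $\kappa K_hK_q+1\le2\kappa^2K_hK_q$.
By \eqref{eq:hbound}, \eqref{eq:qbound} and $n\delta_n\ge1$, the root mean squares of $\|\Delta h\|$, $\|\Delta q\|$ and $\|b_n-B_n\hat h\|$ are at most $3\kappa K_h$, $3\kappa K_q$ and $2\kappa K_hn^{-1/2}$.
By the Cauchy--Schwarz inequality, the three terms in \eqref{eq:expansion} have absolute means at most $2$, $3$ and $6$ times $\kappa^2K_hK_qn^{-1/2}$.

\emph{Convergence of the bridge estimators.}
Both $\|\Delta h\|$ and $\|\Delta q\|$ are $O_P(1)$.
By \eqref{eq:qbound}, $B_n^*\Delta q=\xi_n-(a_n-B_n^*\hat q)$ has norm $o_P(1)$.
For each fixed $f\in\bH$, the law of large numbers therefore gives
\[
\langle B_0f,\Delta q\rangle=\langle f,B_n^*\Delta q\rangle-\langle(B_n-B_0)f,\Delta q\rangle=o_P(1).
\]
The minimum norm solution $q_0$ lies in the closure of the range of $B_0$, so $\langle q_0,\Delta q\rangle=o_P(1)$.
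Since $n\delta_n\to\infty$, \eqref{eq:qbound} also gives $\|\hat q\|\le\|q_0\|+o_P(1)$.
Hence
\begin{equation}\label{eq:qcons}
0\le\|\Delta q\|^2=\|\hat q\|^2-\|q_0\|^2-2\langle q_0,\Delta q\rangle\le o_P(1).
\end{equation}
The first step of this argument, with \eqref{eq:hbound} in place of \eqref{eq:qbound}, shows that
\begin{equation}\label{eq:hweak}
\langle B_0^*f,\Delta h\rangle=o_P(1)\qquad\text{for each fixed }f\in\bQ.
\end{equation}

\emph{Part 2.}
The last term of \eqref{eq:expansion} is $o_P(n^{-1/2})$ by \eqref{eq:hbound} and \eqref{eq:qcons}.
Uniqueness means that $B_0^*$ has dense range.
By \eqref{eq:hweak}, $\|\Pi\Delta h\|=o_P(1)$ for every orthogonal projection $\Pi$ of finite rank.
Now
\[
n^{1/2}|\langle\xi_n,\Delta h\rangle|\le n^{1/2}\|\xi_n\|\|\Pi\Delta h\|+n^{1/2}\|\xi_n-\Pi\xi_n\|\|\Delta h\|.
\]
The first term is $o_P(1)$.
In the second, $nE\|\xi_n-\Pi\xi_n\|^2=E\|\xi-\Pi\xi\|^2$ can be made arbitrarily small by the choice of $\Pi$.
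This proves asymptotic linearity.
Similarly,
\[
P_n\langle\xi,\Delta h\rangle^2\le2\|\Pi\Delta h\|^2P_n\|\xi\|^2+2\|\Delta h\|^2P_n\|\xi-\Pi\xi\|^2
\]
shows that the left side is $o_P(1)$.
With \eqref{eq:qcons}, the empirical $L_2$ norm of \eqref{eq:pointwise} is $o_P(1)$, and consistency of $\hat\sigma^2$ follows.

\emph{Part 3.}
Use subscripts $1$ and $2$ for means over the two subsamples.
The bounds above apply within each subsample.
With probability tending to one,
\[
\hat\alpha_2(\tilde\theta-\theta)=\alpha P_2\phi_{\hat h}+\langle\Delta q,b_2-B_2\hat h\rangle.
\]
Write
\[
b_2-B_2\hat h=\{b_2-b_0-(B_2-B_0)\hat h\}+(b_1-B_1\hat h)-(b_1-b_0)+(B_1-B_0)\hat h.
\]
The first three terms have norm $O_P(n^{-1/2})$, by conditioning on the first subsample, by \eqref{eq:hbound} and by Chebyshev's inequality, respectively.
For the fourth, condition on the second subsample, which determines $\Delta q$.
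Then $\|(B_1-B_0)^*\Delta q\|$ has second moment at most $\kappa^2\|\Delta q\|^2/n_1$.
By \eqref{eq:qcons} and $\|\hat h\|=O_P(1)$, we conclude that
\begin{equation}\label{eq:split}
\hat\alpha_2(\tilde\theta-\theta)=\alpha P_2\phi_{\hat h}+o_P(n^{-1/2}).
\end{equation}

Let $\sigma^2(h)=E\phi_h^2$.
We claim that $1/\sigma^2(\hat h)=O_P(1)$.
For an orthonormal basis $(f_k)$ of $\bQ$, put $d(h)=\sum_k2^{-k}|\langle B_0^*f_k,h-h_0\rangle|$.
This function vanishes exactly at the solutions of $B_0h=b_0$, and $d(\hat h)=o_P(1)$ by \eqref{eq:hweak}.
A closed ball of radius $K\ge\|h_0\|$ about zero is weakly compact and metrizable, and both $d$ and $\sigma^2$ are weakly continuous on it by dominated convergence.
Thus $\sigma^2$ has a positive minimum $m_K$ over the solutions in the ball, and $d$ is bounded away from zero on the part of the ball where $\sigma^2\le m_K/2$.
It follows that $\pr\{\|\hat h\|\le K,\ \sigma^2(\hat h)\le m_K/2\}\to0$, which proves the claim.

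Given the first subsample, the summands of $P_2\phi_{\hat h}$ are independent and identically distributed.
They are centred by Lemma~\ref{lem:system} and bounded by a constant times $1+\|\hat h\|$.
The Berry--Esseen inequality, applied conditionally, shows that $n_2^{1/2}P_2\phi_{\hat h}/\sigma(\hat h)$ is asymptotically standard normal.
Chebyshev's inequality gives $P_2\phi_{\hat h}^2-\sigma^2(\hat h)=o_P(1)$.
Finally, $L(O;\hat h,\hat q)-I_0\tilde\theta$ differs from $\alpha\phi_{\hat h}$ by $o_P(1)$ uniformly in $O$.
Hence $\tilde\sigma/\sigma(\hat h)\to1$ in probability, and \eqref{eq:split} completes the proof.

\subsection{Proofs of Propositions~\ref{ppn:continuous} and \ref{ppn:normal}}
\label{pf:examples}

\emph{Proposition~\ref{ppn:continuous}.}
Let $\varphi(u,x)$ be a $C^k$ function on a neighbourhood of the support of $(U,X)$.
Multiply it by a smooth cutoff equal to one on that support, and put $\psi(w,x)=\varphi\{\gamma^{-1}(w),x\}$.
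Then $\psi$ is compactly supported and $C^k$, so it has Sobolev order $k$.
Define $h$ by dividing the Fourier transform of $\psi$ by $E\exp(\mathrm i\omega^{\top}\varepsilon)$, where $\omega$ is the frequency corresponding to $w$.
By (ii), $h$ has Sobolev order $k-\nu\ge\ell$, so $h\in\cH$ and its Fourier transform is integrable.
Fourier inversion and Fubini's theorem give $Eh(w+\varepsilon,x)=\psi(w,x)$, that is, $\bar h=\varphi(U,X)$.

If $r>k+J/2$, every $f\in\cF_r$ extends to a $C^k$ function on $\R^J$ by the Sobolev extension and embedding theorems.
Taking $\varphi=f(\mu)$ proves Assumption~\ref{asn:relevance}(i).
For (ii), note that $\bar q_j=\pr(R_j=1\mid X,U)E\{q_j(Z,X)\mid X,U,R_j=1\}$, and apply the same construction with $\gamma_{s_j}$ and $\varepsilon_{s_j}$ to $\varphi=\rho f(\mu)/\pr(R_j=1\mid X,U)$.
For the survival bridge functions, treat time as an extra coordinate of $x$ and replace $R_j$ by $R_jG(t)$.

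\emph{Proposition~\ref{ppn:normal}.}
Choose an interior point $p$ of $D$ and a unit vector $e$ with $e^{\top}\nabla^2\Psi(p)e\ne0$.
Let $\ell_K$ be the Legendre polynomial of degree $K=\lceil\log n\rceil$ on $[0,1]$.
It is bounded by one, is orthogonal to all polynomials of lower degree, and satisfies $\int\ell_K^2=1/(2K+1)$.
Compare the risk functions
\[
\mu(u)=p\qquad\text{and}\qquad\mu(u)=p+K^{-2k-1}\ell_K(u)e.
\]
By Markov's polynomial inequality, the $i$th derivative of $\ell_K$ is bounded by $(2K^2)^i$, so both are admissible for large $n$.
A Taylor expansion, whose linear term integrates to zero, shows that the two values of $\theta$ differ by at least a positive multiple of $K^{-4k-3}$.

Relative to the standard bivariate normal law, the density of $(Z,W)$ given $U=u$ is
\[
\exp\{u(z+w)-u^2\}=\sum_{i\ge0}\frac{(2^{1/2}u)^i}{i!}\mathrm{He}_i\Big(\frac{z+w}{2^{1/2}}\Big),
\]
where the Hermite polynomial $\mathrm{He}_i$ has $L_2$ norm $(i!)^{1/2}$.
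Integration against $\ell_K$ removes the terms with $i<K$.
The total variation distance between the two laws of $O$ is thus at most a constant times $\sum_{i\ge K}(2^i/i!)^{1/2}=o(n^{-1})$.
The distance between the laws of the two samples tends to zero, and Le Cam's two-point inequality gives the result.

\end{document}
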